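\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\PT}{\prod(\mathcal{P}\cup\mathcal{T})}
\newcommand{\Hf}{\overline{H}}

\title[Looped moment-angle complexes in dimension two]{A short proof of the loop space decomposition for moment-angle complexes of two dimensional simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanton proved that if $K$ is a $2$-dimensional simplicial complex, then $\Omega\zk$ is a finite type product of spheres, loops on spheres and indecomposable factors of loops on wedges of Moore spaces. His proof rests on the theorem that such products are closed under retracts. We give a short proof which does not need that theorem. The point is that only retracts which are loop suspensions have to be understood, and these can be split using a map defined before looping.
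\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $K$ on $[m]=\{1,\dots,m\}$ and a pointed $CW$-pair $(X,A)$ determine the \textit{polyhedral product}
\[(X,A)^K=\{(x_1,\dots,x_m)\in X^m \mid \{i \mid x_i\notin A\}\in K\}.\]
As usual, every element of $[m]$ is assumed to be a vertex of $K$. The basic examples in toric topology are the \textit{moment-angle complex} $\zk=(D^2,S^1)^K$ and the \textit{Davis--Januszkiewicz space} $DJ_K=(\mathbb{C}P^\infty,*)^K$.

The loop space $\Omega\zk$ is often easier to describe than $\zk$. Stanton showed that it is a product of spheres and loops on spheres when $K$ is a skeleton of a flag complex \cite{S1}. Stanton and Vylegzhanin showed that the same holds for every $K$ once finitely many primes are inverted \cite{SV1}. Integrally, torsion factors occur as soon as $K$ has dimension $2$, and this case was settled in \cite{S2}.

We use the notation of that paper. If $\mathcal{X}$ is a collection of spaces, $\prod\mathcal{X}$ consists of the finite type products of its members, up to homotopy equivalence. The collection $\mathcal{P}$ consists of $S^1$, $S^3$, $S^7$ and the spaces $\Omega S^n$ with $n\geq 2$ and $n\neq 2,4,8$. A \textit{Moore space} is a space $P^n(p^r)=S^{n-1}\cup_{p^r}e^n$ with $n\geq2$, $p$ prime and $r\geq 1$. The loop space of a finite wedge of two or more simply connected Moore spaces is the product of its localisations at the primes, and each localisation is uniquely a product of indecomposable spaces (Theorem~\ref{thm:unique}). The indecomposable spaces arising in this way form the collection $\mathcal{T}$. Our aim is a simpler proof of the main result of \cite{S2}.

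\begin{theorem}[{\cite[Theorem 1.1]{S2}}; Theorem~\ref{thm:main} in the text]
\label{thm:intro}
If $K$ is a simplicial complex of dimension at most $2$, then $\Omega\zk\in\PT$.
\end{theorem}

The proof in \cite{S2} is an induction which uses at every step that $\PT$ is closed under retracts, and most of the work goes into that closure theorem \cite[Theorem 4.9]{S2}. Building on \cite[Section 3]{S1}, factors are split off one primitive homology class at a time, in cases depending on the degree, using James--Hopf invariants and the atomicity of loops on spheres. A second closure theorem is needed for wedges \cite[Theorem 3.5]{S2}, and the induction starts from the theory of fat wedge filtrations \cite{IK}. Later work, such as \cite{E,SV1}, takes closure theorems of this kind as an input.

We use none of these results. The proof consists of three statements.
\begin{enumerate}
\item For every $K$, the space $\Omega\zk$ is a finite product of loop suspensions (Proposition~\ref{prop:loopsusp}).
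\item If $\dim K\leq 2$, then $\Omega\zk$ retracts off $\Omega W$, where $W$ is a finite wedge of simply connected spheres and Moore spaces (Propositions~\ref{prop:reduction} and~\ref{prop:neighbourly}).
\item A loop suspension which retracts off such a space $\Omega W$ is in $\PT$ (Proposition~\ref{prop:key}).
\end{enumerate}
The induction takes place in (2), where the property being proved passes to retracts automatically. In (3), all of the factors in $\mathcal{P}$ are split off at once, by a single map from the suspension to a wedge of spheres.

Several of the ingredients are known, and we include their short proofs. Statement (1) is due to Theriault \cite{T}; see also \cite[Section 2]{E}. Eldridge \cite[Section 2]{E} combined it with the retraction of $\Sigma X$ off $\Sigma\Omega\Sigma X$ to identify the suspensions when $\Omega\zk\in\prod\mathcal{P}$ is already known. We use the same retraction to obtain the decomposition itself. The idea of reducing to full subcomplexes with complete $1$-skeleton is Stanton's \cite{S1,S2}, as is the use of unique factorisation to identify the torsion factors. The splitting used in our reduction appears in \cite[Section 3]{SV2}, following Theriault. Proposition~\ref{prop:neighbourly} is a consequence of a theorem of Iriye and Kishimoto \cite{IK}, from whom we take the idea of passing through the real moment-angle complex. What is added here is the observation that (1)--(3) make the closure theorems unnecessary, the direct proof of (3), and a proof of Proposition~\ref{prop:neighbourly} by an explicit chain map. The general closure theorems and the localised results of \cite{S2} are not reproved.

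\section{Preliminary results}

Spaces are pointed and have the homotopy type of $CW$-complexes, infinite products are weak products, and homology has integer coefficients. A space $A$ \textit{retracts off} $X$ if the identity map of $A$ factors through $X$ up to homotopy. This relation is transitive, and is preserved by $\Omega$, $\Sigma$, products and smash products.

\subsection{Classical splittings}

We begin with two standard consequences of the long exact sequence of a fibration. In each, the equivalence is obtained by multiplying a section with the inclusion of the homotopy fibre.

\begin{lemma}
\label{lem:split}
\leavevmode
\begin{enumerate}
\item If a map $E\to B$ of simply connected spaces has a right homotopy inverse, then its homotopy fibre $F$ is simply connected and $\Omega E\simeq\Omega B\times\Omega F$.
\item If $A$ retracts off a connected $H$-space $X$, then $X\simeq A\times C$ for a connected $H$-space $C$. \qed
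\end{enumerate}
\end{lemma}

The next statement is a form of Mather's cube lemma \cite{Ma}.

\begin{lemma}
\label{lem:cube}
Let $f:E\to B$ be a map, where $E$ is a $CW$-complex which is the union of subcomplexes $E_1$ and $E_2$ with intersection $E_0$. Let $F_i$ be the homotopy fibre of $f|_{E_i}$. Then the homotopy fibre of $f$ is the homotopy pushout of $F_1\leftarrow F_0\rightarrow F_2$. \qed
\end{lemma}

We also need the theorems of Ganea \cite{G}, James \cite{J} and Hilton--Milnor \cite{Mi}, in that order.

\begin{theorem}
\label{thm:classical}
\leavevmode
\begin{enumerate}
\item If $Y_1$ and $Y_2$ are simply connected, then
\[\Omega(Y_1\vee Y_2)\simeq\Omega Y_1\times\Omega Y_2\times\Omega\Sigma(\Omega Y_1\wedge\Omega Y_2).\]
\item If $X$ is connected, then $\Sigma\Omega\Sigma X\simeq\bigvee_{k\geq1}\Sigma X^{\wedge k}$.
\item If $\bigvee_i X_i$ is a finite type wedge of connected spaces, then $\Omega\Sigma(\bigvee_i X_i)$ is a finite type product of spaces $\Omega\Sigma Q$, where each $Q$ is a finite smash product of copies of the $X_i$. For any distinct indices $i_1,\dots,i_l$ with $l\geq1$, the space $Q=X_{i_1}\wedge\dots\wedge X_{i_l}$ occurs. \qed
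\end{enumerate}
\end{theorem}

The Hopf fibrations give $\Omega S^n\simeq S^{n-1}\times\Omega S^{2n-1}$ for $n=2,4,8$. So by part (3), $\Omega V\in\prod\mathcal{P}$ for every finite type wedge $V$ of simply connected spheres. The empty wedge is allowed throughout.

\subsection{Unique factorisation}

The following theorem of Huang and Wu \cite[Theorem 1.1]{HW} is the one which underlies the definition of $\mathcal{T}$.

\begin{theorem}
\label{thm:unique}
A connected $p$-local $H$-space of finite type is homotopy equivalent to a weak product of non-contractible indecomposable spaces. The factors are unique up to order and homotopy equivalence. \qed
\end{theorem}

\subsection{Wedges of spheres and Moore spaces}

Let $\mathcal{F}$ be the collection of spaces homotopy equivalent to a finite wedge of simply connected spheres and Moore spaces. The maps we need will be constructed with the following well known lemma.

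\begin{lemma}
\label{lem:realise}
Let $A$ and $B$ be wedges of simply connected spheres and Moore spaces. Every degree preserving homomorphism $\widetilde H_*(A)\to\widetilde H_*(B)$ is induced by a map $A\to B$.
\end{lemma}
\begin{proof}
Working one summand at a time, we may assume that $A$ is $S^n$ or $P^{n+1}(p^r)$, with $n\geq2$. Let $B_n\subseteq B$ be the wedge of those summands whose reduced homology lies in degree $n$. Then $\pi_n(B_n)\cong H_n(B_n)\cong H_n(B)$, so the image of the generator of $H_n(A)$ is represented by a map $S^n\to B_n$. If $A=P^{n+1}(p^r)$, this class is killed by $p^r$, so the map extends over $A$.
\end{proof}

\section{Retracts which are loop suspensions}

This section contains the argument which takes the place of closure under retracts.

\begin{proposition}
\label{prop:key}
Let $X$ be a connected space such that $\Omega\Sigma X$ retracts off $\Omega W$ for some $W\in\mathcal{F}$. Then
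\[\Omega\Sigma X\simeq\Omega V\times T,\]
where $V$ is a finite type wedge of simply connected spheres and $T\in\prod\mathcal{T}$. In particular, $\Omega\Sigma X\in\PT$. If $W$ is a wedge of spheres, then $T$ is contractible.
\end{proposition}
\begin{proof}
\textit{The spheres.} The evaluation map $\Sigma\Omega\Sigma X\to\Sigma X$ is left inverse to the suspension of the unit $X\to\Omega\Sigma X$. Hence $\Sigma X$ retracts off $\Sigma\Omega\Sigma X$, and therefore off $\Sigma\Omega W$. In particular, $\Sigma X$ has finite type. Choose $i:\Sigma X\to\Sigma\Omega W$ and $r:\Sigma\Omega W\to\Sigma X$ with $ri\simeq\mathrm{id}$.

Write $W\simeq S\vee M$, with $S$ a wedge of spheres and $M$ a wedge of Moore spaces. By Theorem~\ref{thm:classical}(2), $B=\Sigma\Omega S$ is a wedge of simply connected spheres. The inclusion $S\to W$ and the pinch map $W\to S$ are rational equivalences, so they induce rational equivalences $j:B\to\Sigma\Omega W$ and $q:\Sigma\Omega W\to B$, and $qj\simeq\mathrm{id}$. Let $\Hf$ denote reduced homology modulo torsion. Then $\Hf(q)$ is injective and has right inverse $\Hf(j)$, so these are inverse isomorphisms. Consequently the composite
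\[\Sigma X\xrightarrow{\ qi\ }B\xrightarrow{\ rj\ }\Sigma X\]
induces the identity on $\Hf(\Sigma X)$.

Let $V$ be a finite type wedge of simply connected spheres with $\widetilde H_*(V)\cong\Hf(\Sigma X)$, and identify these groups. By Lemma~\ref{lem:realise}, there are maps $a:V\to B$ and $b:B\to V$ inducing $\Hf(qi)$ and $\Hf(rj)$ respectively. Both of the maps
\[V\xrightarrow{\ g=rja\ }\Sigma X\xrightarrow{\ f=bqi\ }V\]
then induce the identity on $\Hf$. Since $H_*(V)$ is torsion free, $fg$ is a homotopy equivalence by Whitehead's theorem. Thus $f$ is a rational equivalence with a right homotopy inverse. Let $T$ be the loop space of its homotopy fibre. Then the homotopy groups of $T$ are finite, and by Lemma~\ref{lem:split}(1), $T$ is connected and $\Omega\Sigma X\simeq\Omega V\times T$.

\smallskip
\textit{The torsion factor.} As its homotopy groups are finite, $T\simeq\prod_pT_{(p)}$, and factorising each $T_{(p)}$ by Theorem~\ref{thm:unique} writes $T$ as a finite type product. It remains to show that each indecomposable factor $A$ of $T_{(p)}$ is in $\mathcal{T}$.

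The space $T$ retracts off $\Omega W$, so it is a factor of $\Omega W$ by Lemma~\ref{lem:split}(2). By Theorem~\ref{thm:classical}(3), $\Omega W$ is also a finite type product of spaces $\Omega\Sigma Q$, where each $Q$ is a smash product of connected spheres and Moore spaces. Uniqueness in Theorem~\ref{thm:unique} shows that $A$ is a factor of $(\Omega\Sigma Q)_{(p)}$ for one such $Q$.

The reduced homology of $A$ is torsion and non-zero, while $H_*(\Omega S^n)$ is torsion free. Hence $Q$ is not a sphere. This proves the last sentence of the proposition. In general, absorbing the sphere factors of $Q$ into a Moore space, we may write $Q\simeq P_1\wedge\dots\wedge P_l$, where $l\geq1$ and each $P_k$ is a Moore space. By Theorem~\ref{thm:classical}(3), $\Omega\Sigma Q$ is a factor of
\[\Omega(\Sigma P_1\vee\dots\vee\Sigma P_l\vee P^3(p)),\]
where the last summand is included only so that there are at least two. Therefore $A\in\mathcal{T}$.
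\end{proof}

\section{Two decompositions for arbitrary simplicial complexes}

In this section, $K$ may have any dimension. For $I\subseteq[m]$, the \textit{full subcomplex} $K_I$ consists of the faces of $K$ contained in $I$, and has vertex set $I$. We write $K\setminus v$ for $K_{[m]\setminus\{v\}}$.

The spaces $\zk$ and $DJ_K$ are simply connected, and there is a homotopy fibration $\zk\to DJ_K\to(\mathbb{C}P^\infty)^m$ \cite[Section 4.3]{BP}. After looping, the product of the $m$ coordinate inclusions $\Omega\mathbb{C}P^\infty\to\Omega DJ_K$ is a section, so
\begin{equation}
\label{eq:DJ}
\Omega DJ_K\simeq(S^1)^m\times\Omega\zk.
\end{equation}

The first decomposition is a special case of a result of Theriault \cite{T}.

\begin{proposition}
\label{prop:loopsusp}
For every simplicial complex $K$ on $[m]$, there are connected spaces $X_2,\dots,X_m$ such that $\Omega\zk\simeq\prod_{k=2}^m\Omega\Sigma X_k$.
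\end{proposition}
\begin{proof}
If $m=1$, then $\zk=D^2$ is contractible. Suppose $m>1$, and put $Z=\mathcal{Z}_{K\setminus m}$. Let $L\subseteq Z$ be the subcomplex of points $z$ for which $\{i\mid z_i\notin S^1\}\cup\{m\}\in K$. Then
\[\zk=(Z\times S^1)\cup_{L\times S^1}(L\times D^2).\]
The projection $\zk\to Z$ has the section $z\mapsto(z,1)$. Let $G$ be the homotopy fibre of the inclusion $L\to Z$. By Lemma~\ref{lem:cube}, the homotopy fibre of $\zk\to Z$ is the homotopy pushout of the projections $S^1\leftarrow G\times S^1\rightarrow G$. This is the join $G*S^1\simeq\Sigma X_m$, where $X_m=G\wedge S^1$ is connected. Lemma~\ref{lem:split}(1) gives $\Omega\zk\simeq\Omega Z\times\Omega\Sigma X_m$, and the result follows by induction.
\end{proof}

We will not need to compute the spaces $X_k$. To apply Proposition~\ref{prop:key} to all of them, it is enough to retract $\Omega\zk$ off a suitable loop space. Call a simplicial complex \textit{$1$-neighbourly} if any two distinct vertices span an edge.

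\begin{proposition}
\label{prop:reduction}
For every simplicial complex $K$, the space $\Omega\zk$ retracts off $\Omega W$, where $W$ is a finite wedge in which each summand is either $S^2$ or $\mathcal{Z}_{K_I}$ for a $1$-neighbourly full subcomplex $K_I$.
\end{proposition}
\begin{proof}
By \eqref{eq:DJ}, it suffices to prove this for $\Omega DJ_K$ in place of $\Omega\zk$. We do so by induction on the number $m$ of vertices.

Suppose that $K$ is $1$-neighbourly, which includes the case $m=1$. Since $S^1$ retracts off $\Omega S^2$, \eqref{eq:DJ} shows that $\Omega DJ_K$ retracts off $(\Omega S^2)^m\times\Omega\zk$. By Theorem~\ref{thm:classical}(1), this product retracts off $\Omega(S^2\vee\dots\vee S^2\vee\zk)$.

Otherwise, choose distinct vertices $u$ and $v$ which do not span an edge. No face contains both, so $DJ_K$ is the union of the subcomplexes $E_1=DJ_{K\setminus u}$ and $E_2=DJ_{K\setminus v}$. Let $E_0=E_1\cap E_2$. Replacing the coordinates $u$ and $v$ by the basepoint defines a retraction $DJ_K\to E_0$. Let $F_i$ be the homotopy fibre of its restriction to $E_i$. Since $F_0$ is contractible, Lemma~\ref{lem:cube} shows that the homotopy fibre of $DJ_K\to E_0$ is $F_1\vee F_2$. Lemma~\ref{lem:split}(1) and Theorem~\ref{thm:classical}(1) now give $\Omega E_i\simeq\Omega E_0\times\Omega F_i$ for $i=1,2$, and
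\[\Omega DJ_K\simeq\Omega E_0\times\Omega(F_1\vee F_2)\simeq\Omega E_1\times\Omega F_2\times\Omega\Sigma(\Omega F_1\wedge\Omega F_2).\]
Full subcomplexes of $K\setminus u$ and $K\setminus v$ are full subcomplexes of $K$. So by induction, for $i=1,2$ there is a wedge $W_i$ of the required form such that $\Omega E_i$, and hence also $\Omega F_i$, retracts off $\Omega W_i$. Comparing factor by factor, $\Omega DJ_K$ retracts off
\[\Omega W_1\times\Omega W_2\times\Omega\Sigma(\Omega W_1\wedge\Omega W_2)\simeq\Omega(W_1\vee W_2).\qedhere\]
\end{proof}

\section{Moment-angle complexes of \texorpdfstring{$2$}{2}-dimensional simplicial complexes}

The bound on the dimension is used only in the following proposition. It follows from \cite{IK}, but can be proved directly.

\begin{proposition}
\label{prop:neighbourly}
If $K$ is $1$-neighbourly and $\dim K\leq2$, then $\zk\in\mathcal{F}$.
\end{proposition}
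\begin{proof}
Let $R=([0,1],\{0,1\})^K$ be the real moment-angle complex, based at the origin $0$. It is a subcomplex of the cube $[0,1]^m$. It has dimension at most $3$ because $\dim K\leq2$, and it contains the $2$-skeleton of the cube because $K$ is $1$-neighbourly. Thus $R$ is a simply connected finite complex of dimension at most $3$, and so $R\in\mathcal{F}$ \cite[Example 4C.2]{H}. Every space $Y\in\mathcal{F}$ is a suspension, so $Y\wedge S^1_+\simeq Y\vee\Sigma Y$ is again in $\mathcal{F}$. Applying this $m$ times shows that
\[N=\bigl(R\times(S^1)^m\bigr)/\bigl(\{0\}\times(S^1)^m\bigr)=R\wedge S^1_+\wedge\dots\wedge S^1_+\]
is in $\mathcal{F}$.

Regard $D^2$ as the unit disc in $\mathbb{C}$, and consider the map of pairs
\[\mu:([0,1]\times S^1,\{0,1\}\times S^1)\to(D^2,S^1),\qquad\mu(x,t)=1-x+xt.\]
Applying $\mu$ in each coordinate gives a map of polyhedral products $\mu^K:R\times(S^1)^m\to\zk$. It sends $\{0\}\times(S^1)^m$ to the basepoint, so it factors through a map $\nu:N\to\zk$.

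We claim that $\mu^K$ is split surjective on cellular chains. Give $S^1$ a $0$-cell $c$ at the point $1$ and a $1$-cell $e$. Let $d$ be the $2$-cell of $D^2$, with $\partial d=e$, and let $\iota$ be the $1$-cell of $[0,1]$, with $\partial\iota=[1]-[0]$. The map $\mu$ is cellular, is constant on $\{0\}\times S^1$, and is the identity on $\{1\}\times S^1$. Comparing boundaries gives $\mu_\#(\iota\times e)=d$. Hence the formulas
\[s(c)=[0]\times c,\qquad s(e)=[1]\times e-[0]\times e,\qquad s(d)=\iota\times e\]
define a chain map $s:C_*(D^2)\to C_*([0,1]\times S^1)$ with $\mu_\#s=\mathrm{id}$, which carries $C_*(S^1)$ into $C_*(\{0,1\}\times S^1)$. For any $CW$-pair $(X,A)$, the subcomplex $C_*((X,A)^K)\subseteq C_*(X)^{\otimes m}$ is spanned by the products of cells in which the positions of the cells not in $A$ form a face of $K$. Therefore $s^{\otimes m}$ restricts to a chain map $C_*(\zk)\to C_*(R\times(S^1)^m)$, which is right inverse to $\mu^K_\#$. This proves the claim.

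It follows that $\nu_*:\widetilde H_*(N)\to\widetilde H_*(\zk)$ has a right inverse $\sigma$. Since $\zk$ is a simply connected finite complex, we may choose $N'\in\mathcal{F}$ with an isomorphism $\widetilde H_*(N')\cong\widetilde H_*(\zk)$. By Lemma~\ref{lem:realise}, $\sigma$ is induced by a map $N'\to N$. Its composite with $\nu$ is a homology isomorphism $N'\to\zk$ between simply connected spaces, and hence a homotopy equivalence.
\end{proof}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}
\label{thm:main}
If $K$ is a simplicial complex of dimension at most $2$, then $\Omega\zk\in\PT$.
\end{theorem}
\begin{proof}
Every full subcomplex of $K$ has dimension at most $2$. So by Propositions~\ref{prop:reduction} and~\ref{prop:neighbourly}, $\Omega\zk$ retracts off $\Omega W$ for some $W\in\mathcal{F}$. By Proposition~\ref{prop:loopsusp}, $\Omega\zk\simeq\prod_{k=2}^m\Omega\Sigma X_k$ with each $X_k$ connected. Each factor $\Omega\Sigma X_k$ retracts off $\Omega W$, so it is in $\PT$ by Proposition~\ref{prop:key}. The same is then true of their finite product.
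\end{proof}

The torsion free case \cite[Corollary 6.5]{S2} comes out of the same argument.

\begin{corollary}
If $\dim K\leq2$ and every $1$-neighbourly full subcomplex of $K$ has torsion free homology, then $\Omega\zk\in\prod\mathcal{P}$.
\end{corollary}
\begin{proof}
If $K_I$ is $1$-neighbourly, then so is $K_J$ for each $J\subseteq I$. Hochster's formula $H^n(\mathcal{Z}_{K_I})\cong\bigoplus_{J\subseteq I}\widetilde H^{n-|J|-1}(K_J)$ \cite[Section 4.5]{BP} shows that $\mathcal{Z}_{K_I}$ has torsion free cohomology, so by Proposition~\ref{prop:neighbourly} it is a wedge of spheres. Hence the space $W$ in the proof of Theorem~\ref{thm:main} is a wedge of spheres, and the factors $T$ given by Proposition~\ref{prop:key} are contractible.
\end{proof}

\end{document}
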